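\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bg}{\mathbf g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Augmentation Rank of Braid Satellites via Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornwell and Hemminger proved that if the closures of a $k$-braid and a $p$-braid have augmentation ranks $k$ and $p$, then the associated braid satellite has augmentation rank $kp$. We give a short proof by linear algebra. It rests on the classical fact that a tuple of reflections with independent root lines is determined by those lines and by its product.
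\end{abstract}

\maketitle

\section{Introduction}

For an oriented knot $K\subset S^3$ with group $\pi_K$, the \emph{meridional rank} $\mr(K)$ is the least number of meridians that generate $\pi_K$. It is at most the bridge number $b(K)$, and Cappell and Shaneson asked whether the two always agree \cite[Prob.~1.11]{Kir}. Knot contact homology supplies a lower bound, the \emph{augmentation rank} $\ar(K)$ of Cornwell \cite{Cor14,Cor17}, so that
\begin{equation}\label{EqnBounds}
\ar(K)\le\mr(K)\le b(K).
\end{equation}

This note concerns the augmentation rank of satellites with a braid pattern. Write $B_n$ for the $n$-strand braid group, $\s_1,\ldots,\s_{n-1}$ for its standard generators, and $\hat\beta$ for the closure of $\beta\in B_n$. We fix $\alpha\in B_k$ and $\gamma\in B_p$ whose closures are knots.

\begin{defn}[\cite{CH}]
Let $\imath_p\colon B_k\to B_{kp}$ be the homomorphism that replaces every strand with $p$ blackboard-parallel strands, and let $\bar\gamma\in B_{kp}$ be $\gamma$ placed on the first $p$ strands. The \emph{braid satellite} $K(\alpha,\gamma)$ is the knot obtained by closing $\imath_p(\alpha)\bar\gamma$.
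\end{defn}

Our purpose is to give a simple proof of the main theorem of Cornwell and Hemminger.

\begin{thm}[{\cite[Theorem 1.2]{CH}}]\label{main}
Suppose $\ar(\hat\alpha)=k$ and $\ar(\hat\gamma)=p$. Then $K(\alpha,\gamma)$ has augmentation rank $kp$.
\end{thm}

Their application was to iterated torus knots. Given coprime pairs $(p_i,q_i)$ with $p_i>0$, let $K_0$ be the unknot and put $K_i=K(\alpha_i,(\s_1\cdots\s_{p_i-1})^{q_i})$, where $\alpha_i$ is a braid of least index closing to $K_{i-1}$.

\begin{cor}[{\cite[Corollary 1.3]{CH}}]\label{CorTorus}
If $p_i<|q_i|$ for $1\le i\le n$, then $\ar(K_n)$, $\mr(K_n)$ and $b(K_n)$ all equal $p_1p_2\cdots p_n$.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{CH}. It computes the action of a cabled crossing on Ng's algebra, in eight cases involving sums over subsets. It then passes these formulas through a map to a tensor product of algebras, and finally corrects signs according to the parities of $p$ and of the writhe of $\alpha$. Boileau, Dutra, Jang and Weidmann \cite{BDJW} later proved $\mr=b$ for all knots with graph manifold exterior, by a group-theoretic method that does not bound $\ar$ from below. Recently Gao, Gu, Li and Wang \cite{GGLW} bounded the augmentation rank of Whitehead doubles, whose pattern is not a braid, by building representations of their groups.

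We also work with representations. The hypotheses give a tuple of $k$ reflections fixed by $\alpha$ and a tuple of $p$ reflections fixed by $\gamma$. We tensor their products and factor the result into $kp$ reflections. Braids never change the product of a tuple, so to see that the new tuple is fixed we need only follow its root lines. The argument uses two outside results: Artin's presentation of the group of a closed braid, and the description of $\ar(K)$ by representations (Theorem \ref{ThmCorresp}). Neither involves satellites.

Several ingredients have earlier sources. The idea of taking a tensor product is from \cite{CH}; it also recalls Gabrielov's distinguished bases for a sum of singularities \cite{Gab}. Lemma \ref{LemFactor} goes back to Killing and Coxeter (see \cite{Col}), and a block version appears in \cite[Section 7]{Boa15}. When one tensor factor has dimension one, our construction is the braid-equivariant scalar shift used by Boalch \cite{Boa05}, a form of Katz's middle convolution \cite{DR}. What we add is the use of unique factorization to handle cabled braids (Proposition \ref{PropCable}).

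Section \ref{SecBG} sets up the Hurwitz action, restates maximal augmentation rank in terms of reflections, and proves the factorization lemma. Section \ref{SecMain} proves Theorem \ref{main} and Corollary \ref{CorTorus}. Section \ref{SecComments} gives an example and compares our construction with that of \cite{CH}.

\section{Background}\label{SecBG}

\subsection{Braids and the Hurwitz action}

For any group $G$, the \emph{Hurwitz action} is the right action of $B_n$ on $G^n$ given by
\[
(\ldots,g_i,g_{i+1},\ldots)\cdot\s_i=(\ldots,g_ig_{i+1}g_i^{-1},g_i,\ldots).
\]
It preserves the \emph{product} $g_1\cdots g_n$ and commutes with homomorphisms of groups. By Artin's presentation \cite[Theorem 2.2]{Bir}, the group $\pi_{\hat\beta}$ is generated by meridians $x_1,\ldots,x_n$, and $x_i\mapsto g_i$ defines a homomorphism to $G$ exactly when $\beta$ fixes $(g_1,\ldots,g_n)$.

Split a tuple in $G^{kp}$ into $k$ consecutive blocks $\bg_i=(g_{i1},\ldots,g_{ip})$, and put $h_i=g_{i1}\cdots g_{ip}$. The braid $\imath_p(\s_i)$ moves $g_{ip},\ldots,g_{i1}$ in turn across the block $\bg_{i+1}$, and each conjugates that block as it passes. Hence
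\begin{equation}\label{EqnBlock}
(\ldots,\bg_i,\bg_{i+1},\ldots)\cdot\imath_p(\s_i)=(\ldots,h_i\bg_{i+1}h_i^{-1},\bg_i,\ldots).
\end{equation}

\subsection{Augmentation rank and reflections}

Vector spaces are complex and finite-dimensional. We call $t\in\GL(V)$ a \emph{reflection} if $t-1$ has rank one and $\det t\ne1$. Equivalently, $t$ is conjugate to $\diag[\mu,1,\ldots,1]$ with $\mu\ne0,1$. Its \emph{root line} is $\ell(t)=(t-1)V$. Note that $\ell(gtg^{-1})=g\ell(t)$, and that $t$ preserves every subspace containing $\ell(t)$.

A \emph{KCH irrep} of $\pi_K$ is an irreducible representation that sends meridians to reflections. An \emph{augmentation} of $K$ is a ring homomorphism $\epsilon\colon HC_0(K)\to\C$, where $HC_0(K)$ is degree zero knot contact homology, an algebra over $\Z[\lambda^{\pm1},\mu^{\pm1}]$ \cite{Ng}. Every KCH irrep induces an augmentation with $\epsilon(\mu)\ne1$. Conversely, by \cite[Theorem 1.2]{Cor17}, each such augmentation is induced by a KCH irrep that is unique up to isomorphism. The dimension of that irrep is the \emph{rank} of $\epsilon$, and $\ar(K)$ is the largest rank that occurs. (This agrees with the matrix rank used in \cite[Section 3.3]{CH}.) Thus all we need from contact homology is the following.

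\begin{thm}[\cite{Cor17}]\label{ThmCorresp}
For every knot $K$, $\ar(K)$ is the largest dimension of a KCH irrep of $\pi_K$.
\end{thm}

\begin{defn}
A \emph{frame} on an $n$-dimensional space $V$ is a tuple $\bt=(t_1,\ldots,t_n)$ of reflections with a common determinant, such that $V=\ell(t_1)\oplus\cdots\oplus\ell(t_n)$.
\end{defn}

Since $t_i\ell(t_{i+1})+\ell(t_i)=\ell(t_{i+1})+\ell(t_i)$, the Hurwitz action preserves the span of the root lines. It therefore permutes the frames on $V$, preserving product and common determinant.

\begin{lem}\label{LemFrames}
Let $\beta\in B_n$ close to a knot.
\begin{enumerate}
\item[(a)] We have $\ar(\hat\beta)\le n$, and if equality holds then $\beta$ fixes a frame.
\item[(b)] If $\beta$ fixes a frame whose product does not have $1$ as an eigenvalue, then $\ar(\hat\beta)=n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We argue as in \cite[Theorem 1.1]{Cor14}. Let $\rho$ be a KCH irrep on $V$. The $t_i=\rho(x_i)$ are conjugate reflections, and $\beta$ fixes $\bt$. The sum of the $\ell(t_i)$ is a nonzero invariant subspace, so it is $V$. Thus $\dim V\le n$, and $\bt$ is a frame if $\dim V=n$.

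(b) The frame defines an $n$-dimensional representation $\rho\colon x_i\mapsto t_i$, and by (a) it suffices to show that $\rho$ is irreducible. Let $E\ne0$ be an invariant subspace. The product acts nontrivially on $E$, so some $t_i$ does too, and then $\ell(t_i)=(t_i-1)E\subset E$. Meridians of a knot are conjugate, so each $\ell(t_j)$ equals $\rho(x)\ell(t_i)$ for some $x\in\pi_{\hat\beta}$. Hence $E$ contains all the root lines and is the whole space.
\end{proof}

\subsection{Finding frames}

Fix an ordered decomposition $V=V_1\oplus\cdots\oplus V_n$ and write operators as block matrices. Call $(t_1,\ldots,t_n)\in\GL(V)^n$ \emph{adapted} if $(t_i-1)V\subset V_i$ for each $i$, that is, if $t_i$ differs from the identity only in block row $i$. A \emph{triangular factorization} of $T\in\GL(V)$ is an expression $T=U^{-1}L$, where $U$ is block upper triangular with identity diagonal blocks and $L$ is block lower triangular with invertible diagonal blocks.

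\begin{lem}[Killing, Coxeter]\label{LemFactor}
An operator $T$ is the product of an adapted tuple if and only if it has a triangular factorization $U^{-1}L$. In that case the tuple is unique, and block row $i$ of $t_i$ is
\begin{equation}\label{EqnRow}
(L_{i1},\ldots,L_{ii},-U_{i,i+1},\ldots,-U_{in}).
\end{equation}
In particular $\det t_i=\det L_{ii}$.
\end{lem}

\begin{proof}
Formula \eqref{EqnRow} is a bijection between adapted tuples and pairs $(U,L)$ of the stated shape. Let $y=t_1\cdots t_nx$. Only $t_i$ changes coordinate $i$, and it is applied to the vector $(x_1,\ldots,x_i,y_{i+1},\ldots,y_n)$. So
\[
y_i=\sum_{j\le i}L_{ij}x_j-\sum_{j>i}U_{ij}y_j .
\]
This says $Uy=Lx$, so $t_1\cdots t_n=U^{-1}L$. If $U^{-1}L=\tilde U^{-1}\tilde L$, then $\tilde UU^{-1}=\tilde LL^{-1}$ is block lower triangular as well as block upper triangular with identity diagonal blocks. It is thus the identity, which gives uniqueness.
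\end{proof}

A frame is adapted to the decomposition given by its root lines. Consequently, \emph{a frame is determined by its ordered root lines and its product}.

\section{Main Result}\label{SecMain}

In Section \ref{SecProof} we define a tensor product of frames, state its behavior under braids as Proposition \ref{PropCable}, and deduce the theorem and its corollary. The proposition is proved in Section \ref{SecSupport}.

\subsection{Proof of main result}\label{SecProof}

Let $\bt$ be a frame on $V$ with root lines $\ell_1,\ldots,\ell_k$, common determinant $\mu$ and product $T$. Let $\bs$ be a frame on $W$ with root lines $\ell'_1,\ldots,\ell'_p$, common determinant $\nu$ and product $S$. By Lemma \ref{LemFactor} there are triangular factorizations $T=U^{-1}L$ and $S=U'^{-1}L'$ with $L_{ii}=\mu$ and $L'_{rr}=\nu$. Order the lines $\ell_i\otimes\ell'_r$ of $V\otimes W$ lexicographically. Then
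\[
\mu^{-1}T\otimes S=(U\otimes U')^{-1}(\mu^{-1}L\otimes L')
\]
is a triangular factorization, and all diagonal entries of its last factor equal $\nu$. So $\mu^{-1}T\otimes S$ is the product of a unique adapted tuple $(g_{ir})$. As $\det g_{ir}=\nu\ne1$, each $g_{ir}$ is a reflection with root line $\ell_i\otimes\ell'_r$. This justifies the following definition.

\begin{defn}\label{DefStar}
Let $\bt*\bs=(g_{ir})$ be the frame on $V\otimes W$ with root lines $\ell_i\otimes\ell'_r$ and product $\mu^{-1}T\otimes S$.
\end{defn}

\begin{prop}\label{PropCable}
For all frames $\bt,\bs$ as above and all $\alpha\in B_k$, $\gamma\in B_p$:
\begin{enumerate}
\item[(a)] $(\bt*\bs)\cdot\imath_p(\alpha)=(\bt\cdot\alpha)*\bs$;
\item[(b)] if $\gamma$ fixes $\bs$, then $\bar\gamma$ fixes $\bt*\bs$.
\end{enumerate}
\end{prop}

\begin{main}
Suppose $\ar(\hat\alpha)=k$ and $\ar(\hat\gamma)=p$. Then $K(\alpha,\gamma)$ has augmentation rank $kp$.
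\end{main}

\begin{proof}
By Lemma \ref{LemFrames}(a), $\alpha$ fixes a frame $\bt$ and $\gamma$ fixes a frame $\bs$. Keep the notation above. For $z\in\C\setminus\{0,1\}$, the one-term tuple $(z)$ is a frame on $\C$. Since $\imath_1(\gamma)=\gamma$, Proposition \ref{PropCable}(a) shows that $\gamma$ fixes the frame $\bs*(z)$ on $W\otimes\C=W$, whose product is $z\nu^{-1}S$.

By Proposition \ref{PropCable}, the frame $\bt*(\bs*(z))$ is then fixed by both $\imath_p(\alpha)$ and $\bar\gamma$, and so by $\imath_p(\alpha)\bar\gamma$. Its product is $z(\mu\nu)^{-1}T\otimes S$, which has $1$ as an eigenvalue for only finitely many $z$. Choose any other $z$ and apply Lemma \ref{LemFrames}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorTorus}]
For coprime $1\le p<q$, the $(p,q)$ torus knot has a KCH irrep of dimension $p$ \cite[Theorem 1.3]{Cor14}, and hence so does its mirror image. So the closure of $(\s_1\cdots\s_{p_i-1})^{q_i}$ has augmentation rank $p_i$. Suppose that $K_{i-1}$ has augmentation rank and braid index both equal to $N$, as holds for $K_0$ with $N=1$. Then $K_i$ is the closure of a braid on $Np_i$ strands, and $\ar(K_i)=Np_i$ by Theorem \ref{main}. Bridge number is at most braid index, so by \eqref{EqnBounds} the braid index of $K_i$ and its three invariants $\ar$, $\mr$, $b$ all equal $Np_i$. The result follows by induction.
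\end{proof}

\subsection{A supporting lemma}\label{SecSupport}

Write $\bt*\bs=(g_{ir})$ and $h_i=g_{i1}\cdots g_{ip}$. We never need the individual $g_{ir}$, only the following facts about the $h_i$.

\begin{lem}\label{LemBlocks}
The operator $h_i$ agrees with $1\otimes S$ on $\ell_i\otimes W$ and, if $i<k$, with $t_i\otimes1$ on $\ell_{i+1}\otimes W$.
\end{lem}

\begin{proof}
The tuple $(h_1,\ldots,h_k)$ is adapted to the coarser decomposition $\bigoplus_i\ell_i\otimes W$. With respect to this decomposition, its product has the triangular factorization
\[
\mu^{-1}T\otimes S=(U\otimes1)^{-1}(\mu^{-1}L\otimes S).
\]
By \eqref{EqnRow}, the $(i,i)$ block of $h_i$ is $\mu^{-1}L_{ii}\otimes S=1\otimes S$. Its $(i,i+1)$ block is $-U_{i,i+1}\otimes1$, which is also the $(i,i+1)$ block of $t_i\otimes1$. Outside block row $i$, both $h_i$ and $t_i\otimes 1$ agree with the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCable}]
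Each part asserts the equality of two frames with product $\mu^{-1}T\otimes S$. It is therefore enough to compare root lines.

(a) First let $\alpha=\s_i$. By \eqref{EqnBlock} and Lemma \ref{LemBlocks}, the root lines in blocks $i$ and $i+1$ of $(\bt*\bs)\cdot\imath_p(\s_i)$ are, respectively,
\[
h_i(\ell_{i+1}\otimes\ell'_r)=t_i\ell_{i+1}\otimes\ell'_r
\qquad\text{and}\qquad
\ell_i\otimes\ell'_r\qquad(1\le r\le p),
\]
while the other blocks are unchanged. These are the root lines of $(\bt\cdot\s_i)*\bs$. The braids $\alpha$ for which (a) holds for every $\bt$ form a subgroup of $B_k$, so (a) holds for all $\alpha$.

(b) The braid $\bar\gamma$ changes only the first block, replacing it with
\[
(g'_1,\ldots,g'_p)=(g_{11},\ldots,g_{1p})\cdot\gamma .
\]
Each $g_{1r}$ preserves $E=\ell_1\otimes W$, which we identify with $W$. The restrictions $g_{1r}|_E$ form a tuple adapted to $\bigoplus_r\ell'_r$, and their product is $S$ by Lemma \ref{LemBlocks}. By the uniqueness in Lemma \ref{LemFactor}, this tuple is $\bs$. Restriction to $E$ commutes with the Hurwitz action, so $(g'_r|_E)_r=\bs\cdot\gamma=\bs$. Thus $(g'_r-1)E=\ell_1\otimes\ell'_r$, and the reflection $g'_r$ has the same root line as $g_{1r}$.
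\end{proof}

\section{Comments on the construction}\label{SecComments}

One can think of $h_i$ as the result of substituting the operator $S$ for the eigenvalue $\mu$ in $t_i$. For the trefoil braid $\alpha=\s_1^3$, a fixed frame and the resulting block products are
\[
t_1=\begin{pmatrix}\mu&-1\\0&1\end{pmatrix},\quad
t_2=\begin{pmatrix}1&0\\ \mu&\mu\end{pmatrix},\qquad
h_1=\begin{pmatrix}S&-1\\0&1\end{pmatrix},\quad
h_2=\begin{pmatrix}1&0\\ S&S\end{pmatrix},
\]
and the trefoil relation $h_1h_2h_1=h_2h_1h_2$ holds for every $S$.

To compare with \cite{CH}, arrange the generators $a_{ij}$ of Ng's algebra in an upper and a lower triangular matrix, each with ones on the diagonal. The four cases that define the map $\psi$ in \cite[Section 4]{CH} list the entries of the Kronecker products of such matrices, so $\psi$ is the counterpart of Definition \ref{DefStar}. The saving lies in the verification. Applying Lemma \ref{LemFactor} to the coarse decomposition treats all $p^2$ crossings of $\imath_p(\s_i)$ at once, and no sign correction arises because we follow lines rather than vectors.

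\end{document}
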